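\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
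\newcommand{\res}{\operatorname{res}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Formality with coefficients in a module\\ without a flat connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chemla extended the formality theorems of Kontsevich and Calaque to
polydifferential operators with coefficients in a module $M$ carrying a
flat connection. We study how far flatness can be dropped. The differential
graded Lie algebra (DGLA) which then acts is the one governing the joint
deformations of the algebra of functions and of the bimodule $M$. We prove
formality with coefficients for every module with scalar curvature over any
Lie algebroid, which contains Chemla's theorem. We also prove it for every
real vector bundle of rank two on a manifold, once the action on the
determinant is normalized. The bound two is optimal: the same statement is
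false in every rank $r\geq 3$. As applications, we quantize all Poisson line
bundles and the normalized Poisson modules of rank two, together with their
cohomology, and we give a Poisson vector bundle on $\R^5$ which does not
deform to a bimodule over any star product.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth manifold, $\cO_X$ its sheaf of smooth functions and
$O=\Gamma(\cO_X)$. By Kontsevich's theorem \cite{Ko}, there is an
$L_\infty$ quasi-isomorphism $\Upsilon$ from the polyvector fields
$\Gamma(T_{poly})$ to the polydifferential operators $\Gamma(D_{poly})$.
Calaque \cite{C} proved this for any Lie algebroid $E$. Chemla \cite{Ch}
introduced coefficients: if $M$ is an $\cO_X$-module with a \emph{flat}
$E$-connection, then $\Gamma({}^ET_{poly}(M))$ and
$\Gamma({}^ED_{poly}(M))$ are quasi-isomorphic $L_\infty$-modules over
$\Gamma({}^ET_{poly})$. She deduced that, on a Poisson manifold, such an
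$M$ deforms to a bimodule whose Hochschild cohomology is the Poisson
cohomology of $M$.

The natural coefficients for Poisson cohomology are the Poisson modules,
that is, the modules with a flat contravariant connection. Those which come
from an ordinary flat connection are very special. If $M$ is a vector
bundle and no flat connection is given, $T_{poly}$ does not act on
$T_{poly}(M)$. What acts is an extension $\fT(M)$ of $\Gamma(T_{poly})$ by
the polyvector fields with values in $\End M$. Its Maurer--Cartan elements
are the pairs formed by a Poisson bracket and a Poisson module structure on
$M$. In the same way, $\Gamma(D_{poly}(M))$ is a module over a DGLA
$\fD(M)$ with cohomology $\fT(M)$, which governs the deformations of the
algebra $O$ together with the bimodule $M$. One would like Chemla's theorem
to hold for $\fT(M)$ and $\fD(M)$, with no hypothesis on $M$. Every Poisson
module would then be quantizable. We show that this is false, and we prove
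it in two situations.

The first is that of an arbitrary $\cO_X$-module with an $E$-connection
whose curvature is a scalar $2$-form $R$. Examples are the $D(E)$-modules,
the modules over twisted differential operators and all real or complex
line bundles. The DGLAs which act are then denoted by $\fT_R$ and $\fD_R$.
For a line bundle and $E=TX$, they are $\fT(M)$ and $\fD(M)$.

The second is that of a real vector bundle of rank two. For any real vector
bundle, one can choose an isomorphism $\nu$ from $|\det M|$ to the bundle
of densities. The elements of $\fT(M)$ preserving $\nu$ form a subalgebra
$\fS(M)$, the analogue of $\mathfrak{sl}_r\subset\mathfrak{gl}_r$. It maps
onto $\Gamma(T_{poly})$.

We say that \emph{formality with coefficients holds} over a subalgebra
$\fk$ of $\fT$ if the inclusion of $\fk$ in $\fT=H(\fD)$ lifts to an
$L_\infty$-morphism $\fk\to\fD$ for which the two coefficient complexes are
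quasi-isomorphic $L_\infty$-modules. Our main result is the following.

\medskip
\noindent{\bf Theorem 3.4.2.}
{\it
\begin{enumerate}
\item[(a)] For any Lie algebroid $E$ and any $\cO_X$-module $M$ with scalar
curvature $R$, formality with coefficients holds over $\fT_R$, compatibly
with $\Upsilon$.
\item[(b)] For any real vector bundle $M$ of rank at most two on any
manifold, formality with coefficients holds over $\fS(M)$.
\item[(c)] For any real vector bundle $M$ of rank at least three on $\R^d$,
$d\geq1$, the inclusion of $\fS(M)$ does not lift. In particular, $\fD(M)$
is not formal.
\end{enumerate}}
\medskip

Chemla's theorem is obtained from (a) by taking $R=0$ and restricting to a
subalgebra. Part (b) applies to bundles with no flat connection, such as
$T^*S^2$. Parts (b) and (c) show that formality with coefficients holds over
$\fS(M)$ for all bundles of rank $r$ exactly when $r\leq 2$.

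Parts (a) and (b) give quantizations of Poisson modules and compute their
Hochschild cohomology (Corollary \ref{quant}). In the other direction, we
write down a Poisson module of rank $10$ on $\R^5$ which has no
quantization, whatever the star product (Theorem \ref{counter}).

Some questions are left open. Part (b) is proved only for $E=TX$. In rank
two, we do not know whether $\fS(M)$ can be replaced by $\fT(M)$, nor
whether the lift can be made compatible with $\Upsilon$. We do not know the
least rank of a Poisson module without quantization.

The formality theorem has been extended to graded and dg manifolds
\cite{CF,LSX}, and to Lie algebroids on ringed sites at the $G_\infty$
level \cite{CV}. These results do not treat the DGLA $\fD(M)$. The
semiclassical limit of a bimodule deformation is a flat contravariant
connection \cite{BW,H}. Bursztyn and Waldmann \cite{BW} proved the converse
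for line bundles under conditions on the star product, and the
corresponding Morita equivalences are classified in \cite{BDW}. So, for
line bundles, the new point in (a) is the formality of the DGLA and of its
module. The idea of quantizing a line bundle through its total space
appears in \cite{D2}. The relation between Poisson modules of rank two and
Poisson structures on $\mathbb{P}^1$-bundles is due to Polishchuk \cite{P},
and Lemma \ref{divfree} is a variant of it.

Alm \cite{A} showed that the Duflo--Kontsevich isomorphism has no
\emph{universal} $A_\infty$ lift; see also Turchin and Willwacher
\cite{TW}. Their results suggested (c), which concerns all
$L_\infty$-morphisms in a fixed dimension and rank, and whose proof does
not use them. Obstructions to the quantization of one-sided modules are
given in \cite{W,BH}. We know of no earlier example of a Poisson vector
bundle without a bimodule quantization.

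For (a) we apply the Fedosov construction of \cite{D1,C,Ch} to a central
extension of $E$. For (b) we apply the theorem of Cattaneo and Felder
\cite{CF} to the algebra $\Gamma(\wedge M)$ and keep the divergence-free
polyvector fields. For (c) we use an explicit minimal model of $\fD(M)$ on
the line.

\medskip
\noindent{\bf Notation.}
A \emph{pair} is a DGLA together with a dg module. An $L_\infty$-morphism
of pairs is an $L_\infty$-morphism $\cU$ of the algebras together with a
morphism of $L_\infty$-modules from the first module to the pull-back of
the second by $\cU$. Equivalently, it is an $L_\infty$-morphism of the
semidirect products which preserves the number of module elements. We use
freely homotopy transfer, the invertibility of quasi-isomorphisms up to
homotopy, and twisting by Maurer--Cartan elements.

Scalars are real. In Section 2.2 and in part (a) they may also be complex,
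with no change in the constructions. Tensor products of sheaves are taken
over $\cO_X$. Sheaves of $\cO_X$-modules are soft, so a quasi-isomorphism
between bounded below complexes of such sheaves induces one on global
sections. A vector bundle and its space of sections are denoted by the same
letter.

\section{Recollections}

\subsection{Lie algebroids and flat coefficients}

Let $E$ be a Lie algebroid with anchor $\omega$, and let $D(E)$ be its
sheaf of enveloping algebras. It is filtered, with associated graded $S(E)$
\cite{R}, and has a coproduct for which the sections of $E$ are primitive.
For $k\geq-1$ one sets
$$ {}^ET^k_{poly}=\wedge^{k+1}E,\qquad {}^ED^k_{poly}=D(E)^{\otimes(k+1)}.$$
The first is a graded Lie algebra for the Schouten bracket. The second is a
DGLA for the Gerstenhaber bracket, in which operators are inserted by means
of the coproduct, and the differential $\partial=[1\otimes1,-]$.

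For any $\cO_X$-module $M$, put ${}^ET_{poly}(M)={}^ET_{poly}\otimes M$ and
${}^ED_{poly}(M)={}^ED_{poly}\otimes M$. The normalized antisymmetrization
$U_{HKR}:{}^ET_{poly}\to{}^ED_{poly}$ is locally an $\cO_X$-linear homotopy
equivalence. It therefore remains a quasi-isomorphism with coefficients in
$M$. When $M$ is a $D(E)$-module, ${}^ET_{poly}(M)$ and ${}^ED_{poly}(M)$
are modules over ${}^ET_{poly}$ and ${}^ED_{poly}$
\cite[Sections 3.1 and 3.2]{Ch}.

\begin{theorem}[\cite{C}, {\cite[Theorem 3.4.1]{Ch}}]\label{chemla}
If $M$ is a $D(E)$-module, there is an $L_\infty$ quasi-isomorphism of
pairs, inducing $U_{HKR}$ in cohomology, from
$\big(\Gamma({}^ET_{poly}),\Gamma({}^ET_{poly}(M))\big)$ to
$\big(\Gamma({}^ED_{poly}),\Gamma({}^ED_{poly}(M))\big)$.
\end{theorem}

Its component on the algebras is denoted by $\Upsilon$.

\subsection{Fedosov resolutions}

We shall need the construction behind this theorem \cite[Section 4]{Ch}.
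Fix a torsion free $E$-connection on $E$. In a local frame, let $y^i$ be
the fibre coordinates, $\partial_i=\partial/\partial y^i$, and $\xi^i$ the
corresponding $E$-forms. Let $\Omega\cT$ and $\Omega\cD$ be the $E$-forms
with values in the polyvector fields and polydifferential operators in the
formal variables $y$. Let $\Omega\cT(M)$ and $\Omega\cD(M)$ be their
versions with coefficients in $M$. They carry the Fedosov differential,
given locally by
$$D={}^Ed+B\cdot{},\qquad
B=-\xi^i\partial_i-\xi^i\Gamma^k_{ij}y^j\partial_k+A .$$
Here $A$ is the unique solution of
\begin{equation}\label{rec}
A=\kappa\big(\mathcal{R}+\nabla A+\tfrac12[A,A]\big),
\end{equation}
where $\mathcal{R}$ is the curvature and $\kappa$ is the usual homotopy for
$\delta=\xi^i\partial/\partial y^i$. Theorem \ref{chemla} is obtained by
inverting $\lambda_D$ in a diagram of quasi-isomorphisms
\begin{equation}\label{zigzag}
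\Gamma({}^ET_{poly})\xrightarrow{\lambda_T}\Omega\cT
\xrightarrow{\cU^B}\Omega\cD\xleftarrow{\lambda_D}\Gamma({}^ED_{poly}),
\end{equation}
which is accompanied by the analogous diagram of modules, with middle arrow
$\cV^B$. We use the following properties.

\medskip
\noindent{\bf (F1)} The maps $\lambda_T$ and $\lambda_D$ are strict, and
their values are $D$-flat of form degree zero. They respect exterior
products, tensor products and composition of operators. Let $\ev$ be the
evaluation at $y=\xi=0$. It is a quasi-isomorphism onto the sections of
${}^ET_{poly}(M)$, respectively of
$\bigoplus_k S(E)^{\otimes k}\otimes M$. This only uses that the
differential is $-\delta$ plus terms which do not lower the degree in $y$.
One has $\ev\circ\lambda_T=\mathrm{id}$. The map $\ev\circ\lambda_D$ is the
identity on principal symbols and on tensors whose factors have order at
most one.

\medskip
\noindent{\bf (F2)} The maps $\cU^B$ and $\cV^B$ are the twists by $B$ of
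the fibrewise sums over Kontsevich's graphs. For $\cV^B$, one aerial vertex
has coefficients in $M$. The weights do not depend on the dimension and the
graphs have no loops. An edge with index $i$ starts from a factor
$\partial_i$ of a polyvector field and differentiates its target with
respect to $y^i$. The Taylor coefficients with at least two arguments
vanish when one argument is a constant vector field
\cite[Lemma 4.2.3]{Ch}.

\subsection{Graded manifolds}

Let $M$ be a real vector bundle and $\cA=\Gamma(\wedge M)$, with $M$ in
degree one. Let $T(\cA)$ and $D(\cA)$ be the DGLAs of multiderivations and
of multidifferential operators of the graded commutative algebra $\cA$.

\begin{theorem}[{\cite[Section 4 and Appendix]{CF}}]\label{cf}
There is an $L_\infty$ quasi-isomorphism $T(\cA)\to D(\cA)$ which induces
the Hochschild--Kostant--Rosenberg map in cohomology.
\end{theorem}

\section{Main results}

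\subsection{Modules with scalar curvature}

Let $R$ be a closed $E$-form of degree two. Let $M$ be an $\cO_X$-module
with an $E$-connection of curvature $R\cdot\mathrm{id}_M$. Consider the Lie
algebroid $\tE=E\oplus\cO_Xc$, where $c$ is central with anchor zero, and
$$[\eta,\zeta]_{\tE}=[\eta,\zeta]_E+R(\eta,\zeta)c\qquad(\eta,\zeta\in E).$$
Then $M$ is a $D(\tE)$-module on which $c$ acts by $1$. We have
$D(E)=D(\tE)/(c)$, and we put $D_R=D(\tE)/(c-1)$. We define
$$\fT_R=\Gamma({}^{\tE}T_{poly}),\qquad
\fD_R^k=\Gamma\Big(D(E)^{\otimes(k+1)}\oplus\bigoplus_{i+j=k}
D(E)^{\otimes i}\otimes D_R\otimes D(E)^{\otimes j}\Big).$$
There is a surjection $q:\Gamma({}^{\tE}D_{poly})\to\fD_R$. Its first
component sets $c=0$ in all the factors. Each of the others sets $c=1$ in
one factor and $c=0$ in the remaining ones. Since $c$ is central and
primitive, the image under $q$ of an insertion of $Q$ in $P$ depends only
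on $q(P)$ and $q(Q)$. So $\fD_R$ is a quotient DGLA of
$\Gamma({}^{\tE}D_{poly})$.

The terms containing $c$ form submodules of ${}^{\tE}T_{poly}(M)$ and
${}^{\tE}D_{poly}(M)$. Dividing by them makes $\Gamma({}^ET_{poly}(M))$ a
$\fT_R$-module, and $\Gamma({}^ED_{poly}(M))$ a module over
$\Gamma({}^{\tE}D_{poly})$. The second action factors through $\fD_R$,
because $c$ acts by $1$ on $M$. Setting $c=0$ gives projections
$$\sigma:\fT_R\to\Gamma({}^ET_{poly}),\qquad
\sigma:\fD_R\to\Gamma({}^ED_{poly}).$$
If $R=0$, the inclusion $E\subset\tE$ splits them, and the restricted
actions are those of Section 2.1.

\subsection{Vector bundles}

Now let $E=TX$ and let $M$ be a vector bundle of rank $r$. Give the
square-zero extension $O\oplus M$ the weights $0$ and $1$. Its
polydifferential Hochschild cochains of weight zero form a DGLA $\fD(M)$.
An element of degree $k$ consists of polydifferential operators
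$$O^{k+1}\to O,\qquad O^i\times M\times O^j\to M\quad(i+j=k).$$
The cochains of weight one form the module $\Gamma(D_{poly}(M))$.

Likewise, the skew-symmetric multiderivations of weight zero form a graded
Lie algebra $\fT(M)$, and those of weight one form the module
$\Gamma(T_{poly}(M))$. An element of $\fT^k(M)$ consists of a
$(k+1)$-vector field $\gamma$ and a map $\Psi:O^k\times M\to M$. The map
$\Psi$ is a skew-symmetric multiderivation in its first $k$ arguments, and
$$\Psi(g_1,\dots,g_k,gm)=g\,\Psi(g_1,\dots,g_k,m)+\gamma(g_1,\dots,g_k,g)\,m .$$
We again write $\sigma$ for the projections onto $\Gamma(T_{poly})$ and
$\Gamma(D_{poly})$. If $M$ is a line bundle with a connection of curvature
$R$, then $D_R$ is the sheaf of differential operators on $M$. Hence
$\fT(M)=\fT_R$ and $\fD(M)=\fD_R$.

Let $M$ be real, and choose an isomorphism $\nu:|\det M|\to|\det T^*X|$.
One exists, since both line bundles are trivial. Local coordinates $x^i$
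and a frame $\theta^\alpha$ of $M$ are \emph{adapted} if
$\nu|\theta^1\wedge\dots\wedge\theta^r|=|dx^1\wedge\dots\wedge dx^d|$. An
element of $\fT^0(M)$ is locally of the form $v+f$, with $v$ a vector field
and $f$ a matrix of functions. It preserves $\nu$ if and only if
$\tr f=\dv v$ in adapted coordinates.

\begin{definition}
For $k\geq0$, $\fS^k(M)$ is the set of elements of $\fT^k(M)$ such that
$\Psi(g_1,\dots,g_k,-)$ preserves $\nu$ for all $g_1,\dots,g_k\in O$. We
put $\fS^{-1}(M)=O$.
\end{definition}

We shall see in Lemma \ref{divfree} that $\fS(M)$ is a subalgebra. It is an
extension of $\Gamma(T_{poly})$ by the polyvector fields with values in the
traceless endomorphisms of $M$.

\subsection{The Hochschild--Kostant--Rosenberg theorem}

Let $(\fT,\fD)$ be either $(\fT_R,\fD_R)$ or $(\fT(M),\fD(M))$. Define
$U_{HKR}:\fT\to\fD$ by composing with $q$ in the first case. In the second
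case it is the inclusion divided by $(k+1)!$ in degree $k$.

\begin{proposition}\label{hkr}
The map $U_{HKR}$ induces an isomorphism of graded Lie algebras
$\fT\simeq H(\fD)$. In particular, $q$ is a quasi-isomorphism.
\end{proposition}

\noindent{\it Proof of the proposition.}
Put $\mathcal{K}=\cO_X$ in the first case and $\mathcal{K}=\End M$ in the
second. Let $\fB\subset\fD$ be the kernel of $\sigma$. The cochains whose
$M$-factor is the last one and has order zero form a subcomplex
$\fB_0\simeq\Gamma({}^ED_{poly}\otimes\mathcal{K})[-1]$ of $\fB$.

Filter by the total order. The associated graded sheaf of $\fB$ is
$$\bigoplus_{i,j}S(E)^{\otimes i}\otimes S(E)\otimes S(E)^{\otimes j}
\otimes\mathcal{K}.$$
For fixed $i$, the part of the differential which raises $j$ is that of the
cobar resolution $\bigoplus_jS(E)\otimes S(E)^{\otimes j}$ of $\cO_X$.
Hence $\fB_0\subset\fB$ is a quasi-isomorphism. Every class in $H(\fB)$
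thus has a unique representative $U_{HKR}(\gamma)\otimes1\in\fB_0$, with
$\gamma\in\Gamma(\wedge E\otimes\mathcal{K})$.

Skew-symmetrization in all the arguments kills coboundaries and recovers
$\gamma$ from this representative. It also recovers the elements of $\fT$
from their images under $U_{HKR}$. So $U_{HKR}$ is a quasi-isomorphism on
the kernels of $\sigma$. It is one on the images, and the five lemma
applies. Finally, skew-symmetrization takes the Gerstenhaber bracket to the
Schouten bracket. $\Box$

\subsection{Main statement}

\begin{definition}
Let $\fk$ be a graded Lie subalgebra of $\fT$. A \emph{lift} of $\fk$ is an
$L_\infty$-morphism $\cU:\fk\to\fD$ which induces the inclusion in
cohomology. \emph{Formality with coefficients holds over $\fk$} if there
are a lift $\cU$ and a quasi-isomorphism of $L_\infty$-modules over $\fk$
$$\cV:\Gamma({}^ET_{poly}(M))\to\cU^*\Gamma({}^ED_{poly}(M))$$
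which induces $U_{HKR}$ in cohomology.
\end{definition}

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Let $E$ be a Lie algebroid and $M$ an $\cO_X$-module with scalar
curvature $R$. Formality with coefficients holds over $\fT_R$, with a lift
$\cU$ such that $\sigma\circ\cU$ is homotopic to $\Upsilon\circ\sigma$.
\item[(b)] Let $M$ be a real vector bundle of rank at most two on $X$. For
every $\nu$, formality with coefficients holds over $\fS(M)$.
\item[(c)] Let $M$ be a real vector bundle of rank at least three on
$\R^d$, $d\geq1$. For every $\nu$, $\fS(M)$ has no lift. In particular, the
DGLA $\fD(M)$ is not formal.
\end{enumerate}
\end{theorem}

\section{Proof}

\subsection{Proof of part (a)}

We apply Section 2.2 to $\tE$ and $M$, and show that the diagram
(\ref{zigzag}) can be reduced modulo $c$. The index $0$ refers to $c$.

\medskip
\noindent{\it The connection.}
Let $\nabla$ be a torsion free connection on $E$, and put
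$$\widetilde\nabla_{\eta+fc}(\zeta+gc)=\nabla_\eta\zeta+
\big(\tfrac12R(\eta,\zeta)+\omega(\eta)(g)\big)c .$$
This is a torsion free connection on $\tE$. Its Christoffel symbols and its
curvature vanish when a lower index is $0$, and they reduce modulo $c$ to
those of $\nabla$. By induction in (\ref{rec}), its Fedosov form is
$$\widetilde B=-\xi^0\partial_0+B',$$
where $B'$ is independent of $y^0$ and $\xi^0$. Setting $\partial_0=0$ in
$B'$ gives the Fedosov form $B$ of $E$. The section $\partial_0$ is flat,
so $\lambda_T(c)=\lambda_D(c)=\partial_0$.

\medskip
\noindent{\it A subdiagram.}
Put $\varepsilon=0$ on the two Fedosov algebras and $\varepsilon=1$ on the
two Fedosov modules. This is the scalar by which $c$ acts on the
coefficients. The anticommutator of $D$ with $\partial/\partial\xi^0$ is
$\varepsilon-\partial/\partial y^0$, where $\partial/\partial y^0$
differentiates the coefficients. Hence the sections $s$ satisfying
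$$\partial s/\partial\xi^0=0,\qquad \partial s/\partial y^0=\varepsilon s$$
form subcomplexes, which we mark with $\flat$. They contain the flat
sections of form degree zero, and they are stable under the brackets and
the actions. A $\flat$ section of an algebra is independent of $y^0$ and
$\xi^0$. A $\flat$ section of a module is $e^{y^0}$ times a section with
this property.

By (F2), the constant term $-\xi^0\partial_0$ does not contribute to
$\cU^{\widetilde B}$ and $\cV^{\widetilde B}$. The graph formula then shows
that these maps preserve the $\flat$ sections.

\medskip
\noindent{\it The quotient.}
In each $\flat$ complex, let $I$ consist of the polyvector fields or
polydifferential operators all of whose terms contain $\partial_0$. The
coefficients in the $\flat$ algebras do not depend on $y^0$. Therefore $I$
is a dg ideal in the algebras and a dg submodule in the modules.

Suppose that the module argument of $\cV^{\widetilde B}$ lies in $I$. In
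each term, an edge with index $0$ starts from the module vertex. There are
no loops, and all the other aerial vertices are independent of $y^0$. So
the term vanishes unless this edge ends at a boundary vertex, in which case
the result lies in $I$. Thus $\cV^{\widetilde B}$ descends to the quotients
of the modules by $I$. The maps $\lambda_T$ and $\lambda_D$ also descend,
since they are multiplicative and send $c$ to $\partial_0$.

We have obtained a diagram of pairs with algebras
$$\fT_R\longrightarrow\Omega\cT^\flat\longrightarrow\Omega\cD^\flat
\longleftarrow\Gamma({}^{\tE}D_{poly})$$
and modules
$$\Gamma({}^ET_{poly}(M))\longrightarrow\Omega\cT(M)^\flat/I
\longrightarrow\Omega\cD(M)^\flat/I
\longleftarrow\Gamma({}^ED_{poly}(M)).$$
Remove the factor $e^{\varepsilon y^0}$ from the four middle complexes.
Their differential is then $-\sum_{i\neq0}\xi^i\partial/\partial y^i$ plus
terms which do not lower the degree in $y$. As in (F1), $\ev$ is a
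quasi-isomorphism on each of them. Its composites with $\lambda_T$ and
$\lambda_D$ are isomorphisms. It intertwines the linear part of the middle
arrow with $U_{HKR}$, because the terms containing $B'$ have positive form
degree. So all the arrows are quasi-isomorphisms, and the diagram induces
$U_{HKR}$ in cohomology. Inverting $\lambda_D$ and composing with $q$ gives
$\cU$ and $\cV$.

\medskip
\noindent{\it Compatibility with $\Upsilon$.}
In $\cU^{\widetilde B}$, an edge with index $0$ must end at a boundary
vertex. Modulo $I$, only the terms without such edges remain, and their sum
is the morphism $\cU^B$ of $E$. So dividing the algebras by $I$ maps our
diagram strictly to the diagram (\ref{zigzag}) of $E$. It follows that
$\sigma\circ\cU$ is homotopic to $\Upsilon\circ\sigma$. $\Box$

\medskip
\noindent{\bf Remark.}
If $R=0$, then $B'=B$. The elements of the algebras which do not involve
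$c$ or $\partial_0$, together with the four modules, form the diagram of
Theorem \ref{chemla}.

\subsection{Homogeneous morphisms}

The following lemma is used in both (b) and (c).

\begin{lemma}\label{homog}
Let $\fm$ be an $L_\infty$-algebra with zero differential which is the
direct sum or the product of weight spaces $\fm_w$, $w\in\mathbb{Z}$.
Assume that its operations add weights, and that the bracket with a
homogeneous element acts componentwise. Let $\fh$ be a subalgebra for the
bracket, spanned by homogeneous elements. Assume that $\fh$ contains an
element $e$ of degree zero such that $[e,-]=w$ on $\fm_w$.

If there is an $L_\infty$-morphism $G$ from the graded Lie algebra $\fh$ to
$\fm$ whose linear part is the inclusion, then there is one which also
preserves weights.
\end{lemma}

\noindent{\it Proof of the lemma.}
Let $d$ be the Chevalley--Eilenberg differential of $\fh$ with coefficients
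in $\fm$. Assume that the Taylor coefficients $G_1,\dots,G_{n-1}$ preserve
weights, where $n\geq2$. The morphism equation with $n+1$ arguments
expresses $dG_n$ in terms of them and of the operations of $\fm$. So $dG_n$
preserves weights. Let $G_n'$ be the sum of the components of $G_n$ which
shift the weight. Then $dG_n'=0$.

The operator $L_e=d\iota_e+\iota_ed$ multiplies a component shifting the
weight by $\mu$ by the scalar $\mu$. Hence $G'_n=dH$, where
$H=\iota_eL_e^{-1}G'_n$ has $n-1$ arguments. Extend $H$ to a multilinear
map on $\fm$, and regard it as a coderivation of degree $-1$.

Let $Q$ be the codifferential of $\fm$. Then $\exp(\pm[Q,H])$ is an
$L_\infty$-automorphism of $\fm$. It agrees with the identity on fewer than
$n$ arguments, and its $n$-th Taylor coefficient restricts to $\pm dH$ on
$\fh$. Composing $G$ with it, for the appropriate sign, removes $G'_n$ and
leaves $G_1,\dots,G_{n-1}$ unchanged. We conclude by induction on $n$.
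$\Box$

\medskip
The lemma extends to a target DGLA with a weight-preserving contraction
onto its cohomology. Indeed, homotopy transfer gives a minimal model $\fm$
and a quasi-isomorphism from $\fm$ to this DGLA, both compatible with
weights.

\subsection{Proof of part (b)}

In rank one, it suffices to restrict (a) to $\fS(M)$. In general, give
$\cA=\Gamma(\wedge M)$ the weight grading by exterior degree. This induces
weight gradings on $T(\cA)$ and $D(\cA)$, given by the bracket with the
Euler derivation $e$.

Restrict a cochain of weight zero to the tuples with at most one entry in
$M$ and the other entries in $O$. Restrict a cochain of weight one to the
tuples with entries in $O$. These restrictions commute with insertions.
After the shift and the sign changes due to $M$ being in degree one, they
give morphisms of pairs
\begin{align*}
\res:\big(T(\cA)_0,T(\cA)_1\big)&\to\big(\fT(M),\Gamma(T_{poly}(M))\big),\\
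\res:\big(D(\cA)_0,D(\cA)_1\big)&\to\big(\fD(M),\Gamma(D_{poly}(M))\big),
\end{align*}
which commute with $U_{HKR}$.

The isomorphism $\nu$ is a Berezinian density for $\cA$. It defines a
divergence operator $\Delta$ on $T(\cA)$, which preserves weights, has
square zero and is a derivation of the Schouten bracket \cite{KM}. In
adapted coordinates, multiderivations are polynomials in $\theta^\alpha$,
in odd variables $\zeta_i=\partial/\partial x^i$ and in even variables
$\eta_\alpha=\partial/\partial\theta^\alpha$. The map $\res$ keeps the
terms of degree at most one in $\theta$. With the usual signs,
$$\Delta=\Delta_x+\Delta_\theta,\qquad
\Delta_x=\sum_i\frac{\partial^2}{\partial x^i\partial\zeta_i},\qquad
\Delta_\theta=\pm\sum_\alpha
\frac{\partial^2}{\partial\theta^\alpha\partial\eta_\alpha}.$$
These two operators anticommute and have square zero.

\begin{lemma}\label{divfree}
In any rank, $\fS(M)$ is a subalgebra of $\fT(M)$. In rank two, $\res$
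induces an isomorphism of pairs
$$\big((\ker\Delta)_0,(\ker\Delta)_1\big)\simeq
\big(\fS(M),\Gamma(T_{poly}(M))\big).$$
\end{lemma}

\noindent{\it Proof of the lemma.}
Let $P\in T(\cA)_0$ have degree $k\geq0$, and let $g_1,\dots,g_k\in O$. The
iterated bracket of $P$ with the $g_i$ is, up to sign, the derivation
$v+f=(\res P)(g_1,\dots,g_k,-)$. Its divergence is $\dv v-\tr f$. Since
$\Delta$ is a derivation of the bracket and kills functions, this
divergence is $\pm(\sigma\res\Delta P)(g_1,\dots,g_k)$. Therefore
\begin{equation}\label{special}
\res P\in\fS(M)\iff\sigma\res\Delta P=0 .
\end{equation}
The elements $P$ satisfying the right-hand condition form a subalgebra, and
$\res$ is surjective. This proves the first claim.

Let the rank be two. The second claim is local. On the polynomials in
$\theta$ and $\eta$ of weights zero and one, $\Delta_\theta$ gives the
complexes
$$0\to\wedge^2M\otimes S^2M^*\to M\otimes M^*\to\cO_X\to0,\qquad
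0\to\wedge^2M\otimes M^*\to M\to0 .$$
Both are exact. In the first, the last map is the trace up to sign, and the
preceding one is the isomorphism of $\wedge^2M\otimes S^2M^*$ onto the
traceless endomorphisms.

Write an element of weight zero as $P_0+P_1+P_2$, according to the degree
in $\theta$. It lies in $\ker\Delta$ if and only if
$$\Delta_xP_0+\Delta_\theta P_1=0,\qquad
\Delta_xP_1+\Delta_\theta P_2=0,\qquad \Delta_xP_2=0 .$$
By (\ref{special}), the first equation says that $P_0+P_1\in\fS(M)$. It
implies $\Delta_\theta\Delta_xP_1=0$, so the second equation has a unique
solution $P_2$. Then $\Delta_\theta\Delta_xP_2=0$. Since $\Delta_\theta$ is
injective in $\theta$-degree two, the third equation follows.

An element of weight one is $P_1+P_2$, and only the last two equations
occur. For every $P_1$ the second has a unique solution $P_2$, and the
third follows as before. $\Box$

\medskip
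We can now prove (b). Apply Lemma \ref{homog} to the morphism of Theorem
\ref{cf}, restricted to $\fh=\bigoplus_{w\geq0}T(\cA)_w$. The required
contraction is obtained by choosing one in each weight. We get a
weight-preserving $L_\infty$-morphism $\fh\to D(\cA)$ which induces
$U_{HKR}$ in cohomology. Dividing by the weights $w\geq2$ gives an
$L_\infty$-morphism of pairs, and we form the composite
$$\big((\ker\Delta)_0,(\ker\Delta)_1\big)\subset
\big(T(\cA)_0,T(\cA)_1\big)\to\big(D(\cA)_0,D(\cA)_1\big)
\xrightarrow{\res}\big(\fD(M),\Gamma(D_{poly}(M))\big).$$
By Lemma \ref{divfree}, its source is $(\fS(M),\Gamma(T_{poly}(M)))$. It
induces $U_{HKR}$ in cohomology, since $\res$ commutes with $U_{HKR}$. In
particular, its component on the modules is a quasi-isomorphism. $\Box$

\subsection{A minimal model on the line}

Let $\widehat\fD_d$ be the DGLA $\fD(M)$ for the free module of rank $r$
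over the formal power series in $d$ variables. Proposition \ref{hkr} holds
for it, with the same proof. For $d=1$, its cohomology $\fm$ consists of
\begin{itemize}
\item the series $\varphi\in\R[[x]]$, in degree $-1$;
\item the operators $v\partial_x+f$, with $v\in\R[[x]]$ and
$f\in\mathfrak{gl}_r[[x]]$, in degree $0$;
\item the maps $(g,m)\mapsto g'\alpha m$, with
$\alpha\in\mathfrak{gl}_r[[x]]$, in degree $1$.
\end{itemize}

Let $C$ be a nilpotent graded commutative algebra. An element of total
degree one of $C\otimes\fm$ is a quadruple $\Omega=(\varphi,v,f,\alpha)$,
with coefficients of degrees $2,1,1,0$. For a series $g$, put
$g(x+\alpha)=\sum_kg^{(k)}(x)\alpha^k/k!$. An $L_\infty$ structure is
determined by its Maurer--Cartan curvature as a function of $C$ and
$\Omega$.

\begin{proposition}\label{model}
There is an $L_\infty$ structure on $\fm$, with zero differential, whose
curvature has the components $v\varphi'$, $vv'$ and
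\begin{align*}
K_1&=vf'+f^2+\varphi(x+\alpha)-\varphi(x),\\
K_2&=v\alpha'+[f,\alpha]-v(x+\alpha)+v(x).
\end{align*}
There is an $L_\infty$ quasi-isomorphism $\iota:\fm\to\widehat\fD_1$ which
induces the identity in cohomology.
\end{proposition}

\noindent{\it Proof of the proposition.}
The map $g\mapsto g(x+\alpha)$ is an algebra homomorphism. Define
$\iota(\Omega)$ by the following components. In degree $-1$ it is
$\varphi$. In degree $0$ it is $v\partial_x$ on functions and
$F=v\partial_x+f$ on the module. In degree $1$ it is the cochain
$(g,m)\mapsto(g(x+\alpha)-g)m$, which changes only the left action.

We compute the curvature of $\iota(\Omega)$, using that $v$ and $f$ have
odd coefficients. In degree $2$ it is zero, since the new left action
defines a bimodule. In degree $-1$ it is $v\varphi'$. In degree $0$ it is
$vv'\partial_x$ on functions, and on the module it is
$$F^2+\varphi(x+\alpha)-\varphi(x)=vv'\partial_x+K_1 .$$
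In degree $1$, its only component is
$$(g,m)\mapsto\big([F,g(x+\alpha)]-(vg')(x+\alpha)\big)m .$$
As a function of $g$, the expression in parentheses is a derivation along
the homomorphism $g\mapsto g(x+\alpha)$, with value $K_2$ at $g=x$. It is
therefore the derivative of $g(x+\alpha)$ with respect to $\alpha$ in the
direction $K_2$.

Thus the curvature of $\iota(\Omega)$ is the image of
$(v\varphi',vv',K_1,K_2)$ under the derivative of $\iota$ at $\Omega$. The
linear part of $\iota$ is injective, so $\iota$ is an embedding of formal
graded manifolds, and the homological vector field of $\widehat\fD_1$ is
tangent to its image. This gives the $L_\infty$ structure and makes $\iota$
an $L_\infty$-morphism. The curvature has no linear term. Finally,
skew-symmetrization is left inverse to the linear part of $\iota$, so
$\iota$ induces the identity in cohomology by Proposition \ref{hkr}. $\Box$

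\subsection{Proof of part (c)}

Let $r\geq3$. We shall test a hypothetical lift on one Maurer--Cartan
element. Consider the free graded commutative algebra generated by an
element $\theta$ of degree $1$, an element $u$ of degree $2$, and the
entries of two generic traceless $r\times r$ matrices $a$ and $b$, of
degrees $0$ and $1$. Call \emph{length} the polynomial degree in these
generators. Let $C$ be the quotient of its augmentation ideal by the
monomials of length at least five and by the relations
\begin{equation}\label{rel}
ua+b^2+\theta b=0,\qquad [b,a]-2\theta a=0,\qquad \theta u=0 .
\end{equation}

\begin{lemma}\label{inv}
For every $\psi\in C$ of degree two and length two, the element
$u\tr a^3+\psi\tr a^2$ is not zero in $C$.
\end{lemma}

\noindent{\it Proof of the lemma.}
The group $SL_r$ acts on $C$ by conjugation. There is no invariant of
degree two and length two, since $\tr a=\tr b=\tr b^2=0$. Projecting onto
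the invariants, we are reduced to proving that $u\tr a^3\neq0$ in $C$.

We list the invariants of degree two and length four in the ideal generated
by (\ref{rel}). The last relation has degree three and does not contribute.
The first two are traceless matrices. By complete reducibility, the
invariants in question are the traces of their products with matrix
covariants of length two, of degrees $0$ and $1$ respectively. Up to scalar
matrices, these covariants are $a^2$ in degree $0$, and $ba$, $ab$,
$\theta a$ in degree $1$ \cite{Pr}.

Put $S=\tr(b^2a^2)$ and $T=\theta\tr(ba^2)$. Since $b$ is odd, we have
$\tr(baba)=0$ and $\tr(ba^2b)=-S$. Hence
\begin{align*}
\tr\big(a^2(ua+b^2+\theta b)\big)&=u\tr a^3+S+T,\\
\tr\big(ba([b,a]-2\theta a)\big)=\tr\big(ab([b,a]-2\theta a)\big)&=S+2T,\\
\tr\big(\theta a([b,a]-2\theta a)\big)&=0 .
\end{align*}
In the free algebra, $u\tr a^3$, $S$ and $T$ have different multidegrees.
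They are nonzero because $r\geq3$. For $S$ and $T$, take
$a=\mathrm{diag}(1,0,-1,0,\dots)$ and, with odd parameters $\epsilon_i$,
take $b=\epsilon_1E_{12}+\epsilon_2E_{21}$, respectively
$b=\epsilon_1(E_{11}-E_{22})$. So they are linearly independent, and
$u\tr a^3$ is not a combination of $u\tr a^3+S+T$ and $S+2T$. $\Box$

\medskip
Suppose now that $\fS(M)$ has a lift. The bundle $M$ is trivial, and we can
choose a global frame adapted to $\nu$ and to the standard coordinates. Let
$\fh_d\subset\fS(M)$ be the subalgebra of elements with polynomial
coefficients. Taking Taylor series at the origin gives an
$L_\infty$-morphism $\fh_d\to\widehat\fD_d$ which induces the inclusion in
cohomology.

\medskip
\noindent{\it Reduction to $d=1$.}
Write the coordinates as $x,y_2,\dots,y_d$, and let the weight be the
degree in $y$. It is given by the bracket with
$\sum y_i\partial_{y_i}+(d-1)/r\in\fh_d$. The complex $\widehat\fD_d$ is
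the tensor product of the ring of formal series with the complex of
operators with constant coefficients. So it has a weight-preserving
contraction, and by Lemma \ref{homog} we may assume that our morphism
preserves weights. It then maps $\fh_1\subset\fh_d$ to cochains of weight
zero. Restricting these cochains to arguments independent of $y$ is a
morphism of DGLAs to $\widehat\fD_1$.

Compose with a quasi-inverse of $\iota$. We obtain an $L_\infty$-morphism
$G:\fh_1\to\fm$ whose linear part is the inclusion. Apply Lemma \ref{homog}
again, with $e=x\partial_x+1/r$. We may then assume that $G$ preserves the
weights for which $x^k$ has weight $k$ in $\varphi$ and $f$, and weight
$k-1$ in $v$ and $\alpha$.

\medskip
\noindent{\it The test element.}
Consider
$$\Omega:\qquad\varphi=\tfrac13ux^3,\qquad v=\theta x^2,\qquad
f=x\big(b+\tfrac2r\theta\big),\qquad\alpha=a .$$
It lies in $C\otimes\fh_1$, because $\tr f=v'$ and $\tr\alpha=0$. Its
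curvature in the graded Lie algebra $C\otimes\fh_1$ is the quadratic part
of the curvature in Proposition \ref{model}, namely
$$\big(\theta ux^4,\ 0,\ x^2(\theta b+b^2+ua),\ x([b,a]-2\theta a)\big).$$
This vanishes by (\ref{rel}). So $\sum_nG_n(\Omega,\dots,\Omega)/n!$ is a
Maurer--Cartan element of $C\otimes\fm$, whose part of length one is
$\Omega$. From now on $(\varphi,v,f,\alpha)$ denotes this new element.

Give an element of $C$ the weight equal to its length minus twice its
degree. Then $\Omega$ has total weight zero, and so does its image. Hence
the coefficient of $x^k$ has length $4-k$ in $\varphi$, length $3-k$ in
$v$, length $2-k$ in $f$ and length $1-k$ in $\alpha$. It follows that
\begin{gather*}
\varphi=\varphi_0+\varphi_1x+\psi x^2+\tfrac13ux^3,\qquad
v=v_0+v_1x+\theta x^2,\\
f=f_0+x\big(b+\tfrac2r\theta\big),\qquad\alpha=a,
\end{gather*}
where $\psi$ has degree two and length two.

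The coefficient of $x$ in the equation $vv'=0$ is $2v_0\theta+v_1^2$. As
$v_1$ is odd, $v_0\theta=0$. The trace of the equation $K_1=0$ at $x=0$ is
$$2v_0\theta+\tr f_0^2+\varphi_1\tr a+\psi\tr a^2+\tfrac13u\tr a^3=0 .$$
The first three terms vanish, the second because $f_0$ is odd. This
contradicts Lemma \ref{inv}.

If $\fD(M)$ were formal, $\fT(M)$ would have a lift, and so would its
subalgebra $\fS(M)$. This completes the proof of Theorem \ref{main}. $\Box$

\section{Applications}

In this section $E=TX$. A Poisson module on a Poisson manifold $(X,\pi)$ is
an $\cO_X$-module $M$ with a flat contravariant connection $\nabla$. A
\emph{quantization} of it consists of a star product $*$ on $O[[\hbar]]$
and a bimodule structure on $M[[\hbar]]$ deforming the given one. Both are
given by bidifferential operators, and
$$g*g'-g'*g=\hbar\{g,g'\}+O(\hbar^2),\qquad
g*m-m*g=\hbar\nabla_{dg}m+O(\hbar^2).$$
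We write $HH_{md}$ for the Hochschild cohomology computed with
polydifferential cochains.

\subsection{Quantization of Poisson modules}

An element $\Pi$ of degree one in $\fT_R$ or $\fT(M)$ with $[\Pi,\Pi]=0$
defines a Poisson bivector $\pi=\sigma(\Pi)$ and a Poisson module structure
on $M$. For a vector bundle, every Poisson module structure comes from a
unique such element of $\fT(M)$. Let $H_{Poisson}(O[[\hbar]],M[[\hbar]])$
be the cohomology of $\Gamma(T_{poly}(M))[[\hbar]]$ for the action of
$\hbar\Pi$.

\begin{corollary}\label{quant}
Assume that one of the following holds.
\begin{enumerate}
\item[(i)] $M$ has scalar curvature $R$ and $\Pi\in\fT_R$. This includes
every Poisson line bundle.
\item[(ii)] $M$ is a real vector bundle of rank two, and $|\det M|$ is
isomorphic, as a Poisson module, to the bundle of densities with
$\nabla_{dg}=L_{\{g,-\}}$.
\end{enumerate}
Then $M$ has a quantization, for which
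$$H_{Poisson}(O[[\hbar]],M[[\hbar]])\simeq
HH_{md}(O[[\hbar]],M[[\hbar]]).$$
In case (i), the star product can be taken to be the one which $\Upsilon$
associates to $\hbar\pi$.
\end{corollary}

\noindent{\it Proof of the corollary.}
In case (ii), the hypothesis says that $\Pi\in\fS(M)$ for a suitable $\nu$.
In both cases, the lift $\cU$ of Theorem \ref{main} sends $\hbar\Pi$ to a
Maurer--Cartan element of $\hbar\fD[[\hbar]]$. Its first order term has
skew-symmetrization $\Pi$, so it is a quantization. The twist of $\cV$ by
$\hbar\Pi$ is a map between the two complexes in the statement. It is a
quasi-isomorphism modulo $\hbar$, hence a quasi-isomorphism.

In case (i), the star product obtained is gauge equivalent to the one given
by $\Upsilon$, since $\sigma\circ\cU$ is homotopic to
$\Upsilon\circ\sigma$. The gauge equivalence lifts along the surjection
$\sigma$. $\Box$

\medskip
The case $R=0$, $\Pi=\pi$ is the isomorphism of \cite[Section 5]{Ch}.

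\subsection{A Poisson module without quantization}

Part (c) of Theorem \ref{main} does not by itself produce a Poisson module
without quantization, so we construct one directly. Let $(s,p,q,x,z)$ be
coordinates on $\R^5$, and put
$$\tau=\sqrt2,\qquad \varphi(x,z)=\tfrac13x^3+\tfrac12x^2z .$$
Give $s,p,q,x,z$ the weights $0,\tau,3-\tau,1,1$. Define a bracket by
$$\{s,g\}=\mathrm{wt}(g)\,g\quad\text{for each coordinate }g,\qquad
\{q,p\}=\varphi,$$
the other brackets of coordinates being zero. It is a Poisson bracket,
because $\varphi$ has weight $3$ and depends only on $x$ and $z$.

Let $M$ be the trivial bundle whose fibre is the space
$V=\R[t,y]/(t,y)^4$, of dimension $10$. Give $t$ and $y$ the weights $1$
and $\tau-1$. Put $\nabla_{dg}=\{g,-\}+N(dg)$, where
\begin{gather*}
N(dx)=t,\qquad N(dz)=0,\qquad N(dp)=xy,\qquad N(dq)=(x+z)\,t\partial_y,\\
N(ds)=t\partial_t+(\tau-1)y\partial_y .
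\end{gather*}
This connection is flat. For the pairs of coordinates containing $s$,
flatness says that $N(dg)$ has the same weight as $g$. For $(q,p)$ it is
the identity
$$[N(dq),N(dp)]=x(x+z)t=N(d\varphi).$$
For the remaining pairs it says that $t$ commutes with $N(dp)$ and $N(dq)$.

\begin{theorem}\label{counter}
The Poisson module $(M,\nabla)$ has no quantization.
\end{theorem}

The reason is that the quadratic form
$$\frac{\varphi(x+t,z)-\varphi(x,z)}{t}
=x(x+z)+t\big(x+\tfrac12z\big)+\tfrac13t^2$$
is irreducible. A quantization would extend to it the factorization
$x(x+z)$ of its value at $t=0$.

\medskip
\noindent{\it Proof of the theorem.}
Suppose that there is a quantization. Taking Taylor series at the origin,
we get an algebra $\fa$ and a bimodule $\fn$. We write their products by
juxtaposition.

\medskip
\noindent{\it Weights.}
The operator $\mathsf{D}(m)=(sm-ms)/\hbar$ is a derivation of $\fa$ and of
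$\fn$. Modulo $\hbar$, it multiplies each monomial by its weight. Fix
$w\in\R$. The reduction of $\mathsf{D}-w$ vanishes on the series of weight
$w$, and is invertible on the series with no term of weight $w$. We can
therefore put $\mathsf{D}-w$ in block diagonal form, order by order in
$\hbar$. Thus the elements $m$ such that $(\mathsf{D}-w)^km\to0$
$\hbar$-adically form direct summands $\fa_w$ and $\fn_w$, whose reductions
are the classical weight spaces. By the Leibniz rule, products add weights.

Choose homogeneous lifts in $\fa$ of $p,q,x,z$, denoted by the same
letters. Choose homogeneous lifts $e_{ij}\in\fn$ of the basis $t^iy^j$ of
$V$. They form a basis of $\fn$ as a right $\fa$-module, and
\begin{equation}\label{first}
g\,e_{ij}=e_{ij}\,g+\hbar N(dg)(t^iy^j)+O(\hbar^2)\qquad(g\in\fa).
\end{equation}

The monomial $t^iy^jx^kz^lp^mq^n$ has weight $J\tau+K$, with integers $J$
and $K$ such that
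$$J=j+m-n,\qquad J+K=i+k+l+m+2n .$$
Since $\tau$ is irrational, we find
\begin{align*}
\fn_0&=e_{00}\fa_0,&
\fn_1&=e_{00}\fa_1\oplus e_{10}\fa_0,\\
\fn_{\tau-1}&=e_{01}\fa_0,&
\fn_\tau&=e_{00}\fa_\tau\oplus e_{01}\fa_1\oplus e_{11}\fa_0,\\
\fn_{3-\tau}&=e_{00}\fa_{3-\tau},&
\fn_2&=e_{00}\fa_2\oplus e_{10}\fa_1\oplus e_{20}\fa_0\oplus
e_{01}\fa_{3-\tau}.
\end{align*}
As right $\fa_0$-modules, $\fa_3$ is spanned by $pq$ and the cubic
monomials in $x,z$, and $\fa_{4-\tau}$ is spanned by $xq$ and $zq$. In
$\fa$ we have
\begin{equation}\label{comm}
qp-pq=\hbar\,\varphi(x,z)+\hbar^2\psi,\qquad qx-xq=\hbar^2\chi,
\end{equation}
with $\psi\in\fa_3$ and $\chi\in\fa_{4-\tau}$.

\medskip
\noindent{\it Matrix coefficients.}
For $m\in\fn$, let $[m]_i\in\fa$ be the coefficient of $e_{i0}$ in $m$. By
(\ref{first}) and the list of weight spaces, there are
$\beta,\gamma,\gamma'\in\R[[s]]$ such that
\begin{align*}
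p\,e_{00}&\in e_{00}\fa_\tau+e_{01}\big(\hbar x+O(\hbar^2)\big)
+e_{11}\big(\hbar^2\beta+O(\hbar^3)\big),\\
[q\,e_{01}]_2&=\hbar^2\gamma+O(\hbar^3),\qquad\qquad\quad
[q\,e_{01}]_3=0,\\
[q\,e_{11}]_2&=\hbar(x+z)+O(\hbar^2),\qquad
[q\,e_{11}]_3=\hbar^2\gamma'+O(\hbar^3).
\end{align*}
We also have $q\,e_{00}\in e_{00}\fa$. So $[pq\,e_{00}]_i=0$ for $i\geq1$,
while
\begin{align*}
[qp\,e_{00}]_2&=\hbar^3\big(\gamma x+\beta(x+z)\big)+O(\hbar^4),\\
[qp\,e_{00}]_3&=\hbar^4\beta\gamma'+O(\hbar^5).
\end{align*}

Next, left multiplication by $x$ or $z$ sends $e_{01}$ into $\fn_\tau$,
which has no component along $e_{i0}$ for $i\geq1$. It raises the index $i$
of $e_{i0}$ by at most one. By (\ref{first}), the raising coefficient is
$\hbar+O(\hbar^2)$ for $x$ and $O(\hbar^2)$ for $z$. Hence, for $i=2,3$,
the leading term of $[\varphi(x,z)e_{00}]_i$ is $\hbar^i$ times the
coefficient of $t^i$ in $\varphi(x+t,z)$:
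$$[\varphi(x,z)e_{00}]_2=\hbar^2\big(x+\tfrac12z\big)+O(\hbar^3),\qquad
[\varphi(x,z)e_{00}]_3=\tfrac13\hbar^3+O(\hbar^4).$$
For the same reason, $[\psi e_{00}]_i=O(\hbar^i)$ for $i=2,3$. Applying the
first relation (\ref{comm}) to $e_{00}$, we obtain
$$\gamma x+\beta(x+z)=x+\tfrac12z,\qquad\beta\gamma'=\tfrac13 .$$
The first of these equations gives $\beta=\gamma=\tfrac12$.

Finally, apply the second relation (\ref{comm}) to $e_{01}$. The element
$x\,e_{01}$ lies in $\fn_\tau$, and its coefficient along $e_{11}$ is
$\hbar+O(\hbar^2)$. The element $q\,e_{01}$ lies in $\fn_2$. Therefore
$$[qx\,e_{01}]_3=\hbar^3\gamma'+O(\hbar^4),\qquad
[xq\,e_{01}]_3=\hbar^3\gamma+O(\hbar^4),\qquad
[\hbar^2\chi\,e_{01}]_3=O(\hbar^5).$$
So $\gamma'=\gamma$ and $\beta\gamma'=\tfrac14$. This contradicts
$\beta\gamma'=\tfrac13$. $\Box$

\medskip
\noindent{\bf Remark.}
The proof is unchanged over $\C$. Adding a constant to $N(ds)$ only shifts
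the weights of $V$, and for a suitable constant $|\det M|$ is the Poisson
module of densities. So Corollary \ref{quant}(ii) does not extend to
arbitrary rank.

\begin{thebibliography}{BDW}

\bibitem[A]{A} J. Alm, {\it Two-colored noncommutative Gerstenhaber
formality and infinity Duflo isomorphism}, arXiv:1104.2194.

\bibitem[BH]{BH} V. Baranovsky and G. Huey, {\it Obstructions to
deformation quantization of bundles}, arXiv:2607.12910.

\bibitem[BDW]{BDW} H. Bursztyn, V. Dolgushev and S. Waldmann, {\it Morita
equivalence and characteristic classes of star products}, J. Reine Angew.
Math. {\bf 662} (2012), 95--163.

\bibitem[BW]{BW} H. Bursztyn and S. Waldmann, {\it Bimodule deformations,
Picard groups and contravariant connections}, K-Theory {\bf 31} (2004),
1--37.

\bibitem[C]{C} D. Calaque, {\it Formality for Lie algebroids}, Comm. Math.
Phys. {\bf 257} (2005), 563--578.

\bibitem[CV]{CV} D. Calaque and M. Van den Bergh, {\it Global formality at
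the $G_\infty$-level}, Mosc. Math. J. {\bf 10} (2010), 31--64.

\bibitem[CF]{CF} A. S. Cattaneo and G. Felder, {\it Relative formality
theorem and quantisation of coisotropic submanifolds}, Adv. Math. {\bf 208}
(2007), 521--548.

\bibitem[Ch]{Ch} S. Chemla, {\it Formality theorem with coefficients in a
module}, arXiv:math/0604386.

\bibitem[D1]{D1} V. Dolgushev, {\it Covariant and equivariant formality
theorems}, Adv. Math. {\bf 191} (2005), 147--177.

\bibitem[D2]{D2} V. Dolgushev, {\it The Van den Bergh duality and the
modular symmetry of a Poisson variety}, arXiv:math/0612288.

\bibitem[H]{H} E. Hawkins, {\it Noncommutative rigidity}, Comm. Math. Phys.
{\bf 246} (2004), 211--235.

\bibitem[Ko]{Ko} M. Kontsevich, {\it Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. {\bf 66} (2003), 157--216.

\bibitem[KM]{KM} Y. Kosmann-Schwarzbach and J. Monterde, {\it Divergence
operators and odd Poisson brackets}, Ann. Inst. Fourier {\bf 52} (2002),
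419--456.

\bibitem[LSX]{LSX} H.-Y. Liao, M. Sti\'enon and P. Xu, {\it Formality
theorem for differential graded manifolds}, C. R. Math. Acad. Sci. Paris
{\bf 356} (2018), 27--43.

\bibitem[P]{P} A. Polishchuk, {\it Algebraic geometry of Poisson brackets},
J. Math. Sci. {\bf 84} (1997), 1413--1444.

\bibitem[Pr]{Pr} C. Procesi, {\it The invariant theory of $n\times n$
matrices}, Adv. Math. {\bf 19} (1976), 306--381.

\bibitem[R]{R} G. S. Rinehart, {\it Differential forms on general
commutative algebras}, Trans. Amer. Math. Soc. {\bf 108} (1963), 195--222.

\bibitem[TW]{TW} V. Turchin and T. Willwacher, {\it Relative
(non-)formality of the little cubes operads and the algebraic Cerf lemma},
Amer. J. Math. {\bf 140} (2018), 277--316.

\bibitem[W]{W} T. Willwacher, {\it A counterexample to the quantizability
of modules}, Lett. Math. Phys. {\bf 81} (2007), 265--280.

\end{thebibliography}

\end{document}
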